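\documentclass[12pt,leqno]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\con}{\wedge}
\newcommand{\imp}{\rightarrow}
\newcommand{\vp}{\varphi}
\newcommand{\Lg}{\mathbf{L}}
\newcommand{\Lc}{\mathbf{L}_c}

\begin{document}
\sloppy

\title{A short proof of high undecidability of first-order modal
  logics of linear frames with two variables and one monadic letter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Rybakov and Shkatov proved that the first-order modal logics of
  $\langle \nat, \leqslant \rangle$, $\langle \nat, < \rangle$ and
  the frames between them are $\Pi^1_1$-hard in languages with two
  individual variables, one monadic predicate letter and one
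  proposition letter. We prove this by one direct reduction from a
  tiling problem. The reduction needs no proposition letter and
  applies unchanged to every infinite ordinal. With one conjunct
  fewer it gives $\Sigma^0_1$-hardness for the rationals, and with one
  conjunct more it gives $\Pi^1_1$-hardness for the reals.
\end{abstract}

\section{Introduction}

How much work does it take to describe a grid with two individual
variables and one monadic predicate letter? In classical logic the
task is hopeless, since either restriction alone makes the logic
decidable~\cite{BGG97}. In modal logic, as Kripke~\cite{Kripke62}
observed, monadic letters can define binary relations. Many modal
logics are indeed undecidable with two variables~\cite{KKZ05}, even
when a single monadic letter is available~\cite{RS19}. The reduction
to a single letter in~\cite{RS19}, however, needs frames that branch.

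Linear frames were treated by Rybakov and Shkatov, first with two
monadic letters~\cite{RS20} and then with one~\cite{RS21}. Their main
theorem~\cite[Theorem~4.2]{RS21} concerns a relation $R$ on $\nat$
between $<$ and $\leqslant$, and a logic $L$ between the
expanding-domain and the constant-domain logics of
$\langle \nat, R \rangle$. It says that satisfiability for $L$ is
$\Sigma^1_1$-hard with two variables, one monadic letter and one
proposition letter. The purpose of this paper is to give a simpler
proof of that theorem.

The proof in~\cite{RS21}, which builds on work of Hodkinson, Wolter
and Zakharyaschev~\cite{HWZ00}, takes worlds as the rows of a grid and
individuals as its columns. It therefore has to step from one row to
the next in a language without a ``next'' operator. It does so in
three stages, each with its own model. A tiling is described by ten
formulas with a binary letter and unboundedly many monadic ones; the
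binary letter is eliminated; and the monadic letters are simulated at
additional worlds inserted between the rows. The later
note~\cite{RS23} on $\mathbf{QK4.3}$ and $\mathbf{QS4.3}$ follows the
same three stages.

We let each individual be a whole \emph{cell} of the grid. With one
monadic letter $P$, an individual $a$ amounts to the set of worlds
where $P(a)$ holds. A finite set is a list of numbers, and a
quantifier-free formula can say that the $i$th entry of one list
equals the $j$th entry of another. So a cell can carry its own
coordinates, the successors of these coordinates, and a timer that
enforces recurrence, while the length of the list gives its tile. We
never have to find the next world, and there are no letters to
eliminate. The proof consists of one short induction and the
verification of five formulas.

The simpler proof also proves more. First, it uses no proposition
letter. This answers the first question of~\cite[Section~7]{RS21},
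where decidability without that letter is considered plausible.
Second, it covers all infinite ordinals, whereas
\cite[Theorem~4.4]{RS21} covers those below $\omega^2$. Third, a small
addition extends it to the reals, which answers the second question
of~\cite[Section~7]{RS21}. We know of no other proof of the main
theorem of~\cite{RS21}, and of no earlier answer to these
questions.\footnote{Related problems are studied in Rybakov's
  article~\cite{Ryb24} and in his account~\cite{Ryb25b} of the area.
  We have not compared our results with the full texts of these two
  works.}

Several ingredients are borrowed. The choice of the tiling problem,
the use of $\Box^+$, and the device of forcing a strict step by two
nested diamonds with a change of truth value are taken
from~\cite{RS21}. There the device is applied to a sentence; we apply
it to $P(x)$, so that it counts separately for each individual. Grids
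whose cells are individuals, compared by equivalence relations or data
values, are familiar from classical two-variable
logic~\cite{KO12,SZ12}. Replacing recurrence by a decreasing counter
is standard in the study of fairness~\cite{AO83,Harel86}. The use of
Dedekind completeness to obtain $\Sigma^1_1$-hardness has a precedent
in the work of Reynolds and Zakharyaschev~\cite{RZ01} on product
logics.

Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:discrete} contains the whole proof of the main
theorem; the only result it quotes is Harel's theorem on recurrent
tilings, which is also the starting point of~\cite{RS21}.
Section~\ref{sec:dense} deals with the rationals and the reals, and
Section~\ref{sec:discussion} with the limits of the method.

\section{Preliminaries}
\label{sec:prelim}

Formulas are built from predicate letters and individual variables
with the Boolean connectives, the quantifiers and $\Box$. There is no
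equality, and there are no constants or function symbols. We put
$\Box^+ \vp = \vp \con \Box \vp$ and
$\Diamond^+ \vp = \neg \Box^+ \neg \vp$.

A \emph{frame} $\langle W, R \rangle$ is a non-empty set of worlds
with a binary relation. A \emph{model} based on it assigns to each
$w \in W$ a classical structure with a non-empty domain $D_w$, so that
$wRv$ implies $D_w \subseteq D_v$. The model has a \emph{constant
  domain} if all the sets $D_w$ coincide. For $a, b \in D_w$, the
relation $w \models \vp(a,b)$ is defined as usual: at $w$, the
quantifiers range over $D_w$, and $\Box$ ranges over the worlds $v$
with $wRv$.

We write $\Lg(W,R)$ for the set of formulas true at all worlds of all
models based on $\langle W, R \rangle$, and $\Lc(W,R)$ for the
corresponding set for models with a constant domain. The logic of all
frames is $\mathbf{QK}$, the least normal predicate modal
logic~\cite{GSS09}. A sentence $\vp$ is \emph{satisfiable for} a logic
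$L$ if $\neg \vp \notin L$.

From now on, $\langle W, \leqslant \rangle$ is a linear order with an
infinite strictly ascending chain, and $R$ is a relation with
${<} \subseteq R \subseteq {\leqslant}$. We identify the chain with
$\nat$, so that $\nat \subseteq W$. For the main theorem
of~\cite{RS21}, the reader may take $W = \nat$ throughout. Whatever
$R$ is, $\Box^+ \vp$ holds at $w$ exactly when $\vp$ holds at every
$v \geqslant w$. Our formulas use only $\Box^+$ and $\Diamond^+$, so
the choice of $R$ plays no further role.

\section{Logics of the naturals and other well-orders}
\label{sec:discrete}

\subsection{Individuals as lists}

Let $P$ be a monadic letter. Define
\[
  \delta_0(x) = \top; \qquad
  \delta_{k+1}(x) =
  \Diamond^+ \big( P(x) \con \Diamond^+ (\neg P(x) \con \delta_k(x)) \big),
\]
and introduce two abbreviations:
\[
\begin{array}{lcl}
  x[i] \approx y[j] & \mbox{for}
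    & \Box^+ (\delta_i(x) \leftrightarrow \delta_j(y)); \smallskip\\
  y \prec x & \mbox{for}
    & \Diamond^+ (\delta_1(x) \con \neg \delta_1(y)).
\end{array}
\]

Take any model based on $\langle W, R \rangle$ and a world $u$. For
$a \in D_u$ and $k \geqslant 1$, call the set
\[
  a[k] = \{ w \geqslant u : w \models \delta_k(a) \}
\]
the \emph{$k$th entry} of $a$. Since $\delta_k$ begins with
$\Diamond^+$, entries are initial segments of
$\{ w : w \geqslant u \}$, so any two of them are comparable by
inclusion. Hence, for $a, b \in D_u$,
\begin{align}
  u \models a[i] \approx b[j] \quad &\Longleftrightarrow \quad
    a[i] = b[j]; \label{eq:equal}\\
  u \models b \prec a \quad &\Longleftrightarrow \quad
    b[1] \subsetneq a[1]. \label{eq:less}
\end{align}

We can also prescribe the entries. Given a non-empty family
$\mathcal{D}$ of finite subsets of $\nat$, let
$\mathfrak{M}_{\mathcal{D}}$ be the model based on
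$\langle W, R \rangle$ with the constant domain $\mathcal{D}$ in which
$P(a)$ holds exactly at the worlds $2i$ with $i \in a$.

\begin{lemma}
  \label{lem:count}
  In $\mathfrak{M}_{\mathcal{D}}$, we have $w \models \delta_k(a)$ if,
  and only if, $w \leqslant 2i$ for at least $k$ elements $i$ of $a$.
\end{lemma}

\begin{proof}
  We use induction on $k$; the case $k = 0$ is trivial. If
  $w \models \delta_{k+1}(a)$, then there are $i \in a$ and $v$ with
  $w \leqslant 2i < v$ and $v \models \delta_k(a)$. By the inductive
  hypothesis, $a$ has $k$ further elements greater than $i$.
  Conversely, suppose $w \leqslant 2i$ for at least $k+1$ elements $i$
  of $a$, and take the least such $i$. Then the worlds $2i$ and $2i+1$
  witness the two diamonds of $\delta_{k+1}(a)$.
\end{proof}

Thus, at the world $u = 0$ of $\mathfrak{M}_{\mathcal{D}}$ and for
$1 \leqslant k \leqslant |a|$, the entry $a[k]$ is the interval
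$[0, 2i]$, where $i$ is the $k$th largest element of $a$. At this
world, provided the elements mentioned exist,
\begin{equation}
  \label{eq:meaning}
  \begin{array}{lcl}
    \delta_k(a) & \mbox{says} & |a| \geqslant k; \smallskip\\
    a[i] \approx b[j] & \mbox{says} &
      \mbox{the $i$th largest element of $a$ is the $j$th largest of $b$;}
      \smallskip\\
    b \prec a & \mbox{says} & \max b < \max a.
  \end{array}
\end{equation}

\subsection{Reduction from a tiling problem}

Let $T = \{ t_0, \ldots, t_s \}$ be a set of tile types, each type $t$
having edge colors $\mathit{left}(t)$, $\mathit{right}(t)$,
$\mathit{up}(t)$ and $\mathit{down}(t)$. Consider the following
conditions on a function $f \colon \nat \times \nat \to T$:
\begin{itemize}
\item[]($T_1$)~ $\mathit{right}(f(n,m)) = \mathit{left}(f(n+1,m))$, for
  all $n, m$;
\item[]($T_2$)~ $\mathit{up}(f(n,m)) = \mathit{down}(f(n,m+1))$, for
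  all $n, m$;
\item[]($T_3$)~ $f(0,m) = t_0$, for infinitely many $m$.
\end{itemize}
By Harel's theorem~\cite[Theorem~6.4]{Harel86}, it is
$\Sigma^1_1$-complete to decide, given $T$, whether some $f$ satisfies
all three.

We locate the cell $(n,m)$ by its column $n$ and its diagonal $n+m$.
The diagonal is more convenient than the row because it is never
smaller than the column, and our lists are sorted. The first entry of
an individual will be a timer. The next four positions get names,
\[
  d' = 2, \qquad d = 3, \qquad c' = 4, \qquad c = 5,
\]
to be read as ``next diagonal'', ``diagonal'', ``next column'' and
``column''. The following formulas say that $y$ is the right neighbor
of $x$, that $y$ is the upper neighbor of $x$, and that $x$ has type
$t_k$:
\[
\begin{array}{lcl}
  H(x,y) & = & x[c'] \approx y[c] \;\con\; x[d'] \approx y[d]; \smallskip\\
  V(x,y) & = & x[c] \approx y[c] \;\con\; x[d'] \approx y[d]; \smallskip\\
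  \tau_k(x) & = & \delta_1(x) \con \ldots \con \delta_{k+5}(x) \con
                  \neg \delta_{k+6}(x), \quad
                  \mbox{for } 0 \leqslant k \leqslant s.
\end{array}
\]
By their form, the formulas $\tau_k(x)$ are mutually exclusive. Let
$A$ be the conjunction of
\[
\begin{array}{lcl}
  A_1 & = & \forall x\, \big( \exists y\, H(x,y) \con \exists y\, V(x,y) \big);
            \medskip\\
  A_2 & = & \forall x \forall y\, \big(
            (x[c] \approx y[c] \imp x[c'] \approx y[c']) \con
            (x[d] \approx y[d] \imp x[d'] \approx y[d']) \big); \medskip\\
  A_3 & = & \forall x \forall y\, \big( H(x,y) \imp
            \bigvee_{\mathit{right}(t_i) = \mathit{left}(t_j)}
            (\tau_i(x) \con \tau_j(y)) \big); \medskip\\
  A_4 & = & \forall x \forall y\, \big( V(x,y) \imp
            \bigvee_{\mathit{up}(t_i) = \mathit{down}(t_j)}
            (\tau_i(x) \con \tau_j(y)) \big); \medskip\\
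  A_5 & = & \exists y \forall x\, \big(
            (x[c] \approx y[c] \con \neg \tau_0(x))
            \imp \forall y\, (V(x,y) \imp y \prec x) \big).
\end{array}
\]
Here $A_2$ says that a column or a diagonal determines the next one,
and $A_5$ says that, along some column, the timer decreases after
every cell whose type is not $t_0$. The sentence $A$ is computable
from $T$. Its only variables are $x$ and $y$, and its only letter
is~$P$.

\begin{lemma}
  \label{lem:tiling}
  Let $\langle W, \leqslant \rangle$ be a well-order. Some function
  satisfies $(T_1)$--$(T_3)$ if, and only if, $A$ is true at a world
  of a model based on $\langle W, R \rangle$. The model can be chosen
  with a constant domain.
\end{lemma}

\begin{proof}
  (``if'') Let $u \models A$, and let $e \in D_u$ witness the first
  quantifier of $A_5$. By $A_2$ and~\eqref{eq:equal}, there are maps
  $g$ and $h$ from the power set of $W$ to itself such that
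  \[
    a[c'] = g(a[c]) \quad \mbox{and} \quad a[d'] = h(a[d]),
    \quad \mbox{for every } a \in D_u.
  \]
  Say that $a \in D_u$ \emph{represents} the cell $(n,m)$ if
  \[
    a[c] = g^n(e[c]) \quad \mbox{and} \quad a[d] = h^{n+m}(e[d]).
  \]
  In that case $a[c'] = g^{n+1}(e[c])$ and $a[d'] = h^{n+m+1}(e[d])$.
  So, by~\eqref{eq:equal}, for every $b \in D_u$,
  \[
  \begin{array}{lcl}
    u \models H(a,b) & \Longleftrightarrow
      & b \mbox{ represents } (n+1,m); \smallskip\\
    u \models V(a,b) & \Longleftrightarrow
      & b \mbox{ represents } (n,m+1).
  \end{array}
  \]
  Since $e$ represents $(0,0)$, it follows from $A_1$ that every cell
  $(n,m)$ has a representative. Choose one and call it $a_{n,m}$. Then
  $H(a_{n,m}, a_{n+1,m})$ and $V(a_{n,m}, a_{n,m+1})$ hold at $u$, for
  all $n$ and $m$. By $A_3$, there is a $k$, necessarily unique, with
  $u \models \tau_k(a_{n,m})$; put $f(n,m) = t_k$. Now $A_3$ gives
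  ($T_1$), and $A_4$ gives ($T_2$).

  Suppose ($T_3$) fails. Since $a_{0,m}[c] = e[c]$, we obtain from
  $A_5$ and~\eqref{eq:less} that
  \begin{equation}
    \label{eq:descent}
    a_{0,m+1}[1] \subsetneq a_{0,m}[1],
    \quad \mbox{for all sufficiently large } m.
  \end{equation}
  This is impossible, because the initial segments of a well-order are
  well-ordered by inclusion.

  (``only if'') Let $f$ satisfy ($T_1$)--($T_3$), and let $r(m)$ be
  the least $r \geqslant 0$ with $f(0,m+r) = t_0$. If $f(n,m) = t_k$,
  let $a_{n,m}$ be the set of the following $k+5$ numbers, listed in
  increasing order; the five largest are labelled with their positions
  counted from the top:
  \[
    0, \ldots, k-1, \;\;
    \underbrace{s{+}n}_{c}, \;\;
    \underbrace{s{+}n{+}1}_{c'}, \;\;
    \underbrace{s{+}n{+}m{+}2}_{d}, \;\;
    \underbrace{s{+}n{+}m{+}3}_{d'}, \;\;
    \underbrace{s{+}n{+}m{+}4{+}2r(m)}_{1}.
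  \]
  Let $\mathcal{D} = \{ a_{n,m} : n, m \in \nat \}$. We evaluate $A$
  at the world $0$ of $\mathfrak{M}_{\mathcal{D}}$,
  using~\eqref{eq:meaning}. For $a = a_{n,m}$ and $b = a_{p,q}$,
  \begin{itemize}
  \item $a[c] \approx b[c]$ and $a[c'] \approx b[c']$ both say that
    $p = n$;
  \item $a[d] \approx b[d]$ and $a[d'] \approx b[d']$ both say that
    $p + q = n + m$;
  \item $H(a,b)$ says that $p = n+1$ and $p+q = n+m+1$, i.e.,
    $(p,q) = (n+1,m)$;
  \item $V(a,b)$ says that $p = n$ and $p+q = n+m+1$, i.e.,
    $(p,q) = (n,m+1)$;
  \item $\tau_k(a)$ says that $|a| = k+5$, i.e., $f(n,m) = t_k$.
  \end{itemize}
  Hence $A_1$ and $A_2$ hold, while $A_3$ and $A_4$ follow from
  ($T_1$) and ($T_2$). For $A_5$, take $a_{0,0}$ as the witness. We
  need $\max a_{0,m+1} < \max a_{0,m}$ whenever $f(0,m) \ne t_0$. In
  that case $r(m+1) = r(m) - 1$, and so
  $\max a_{0,m+1} = \max a_{0,m} - 1$.
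\end{proof}

The case $W = \nat$ of the next theorem is the main theorem
of~\cite{RS21}, with the proposition letter removed.

\begin{theorem}
  \label{thr:main}
  Let $\langle W, \leqslant \rangle$ be
  $\langle \nat, \leqslant \rangle$ or any other infinite well-order,
  let ${<} \subseteq R \subseteq {\leqslant}$, and let
  $\Lg(W,R) \subseteq L \subseteq \Lc(W,R)$. In the language with two
  individual variables and a single monadic predicate letter,
  satisfiability for $L$ is $\Sigma^1_1$-hard, and so $L$ is
  $\Pi^1_1$-hard.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:tiling}, if some function satisfies
  ($T_1$)--($T_3$), then $\neg A \notin \Lc(W,R)$, and so
  $\neg A \notin L$. If none does, then
  $\neg A \in \Lg(W,R) \subseteq L$. Thus $T \mapsto A$ reduces
  Harel's problem to satisfiability for $L$.
\end{proof}

\section{Logics of dense and continuous linear orders}
\label{sec:dense}

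In Lemma~\ref{lem:tiling}, the well-ordering served only to
refute~\eqref{eq:descent}. For other orders, we can either give up
($T_3$) or refute~\eqref{eq:descent} in another way. The first option
strengthens~\cite[Theorem~5.2]{RS21}. It relies on Berger's
theorem~\cite{Berger66}, \cite[Appendix~A]{BGG97}: deciding whether
some function satisfies ($T_1$) and ($T_2$) is $\Pi^0_1$-complete.

\begin{theorem}
  \label{thr:chain}
  Let $\langle W, \leqslant \rangle$ be a linear order with an
  infinite strictly ascending chain, let
  ${<} \subseteq R \subseteq {\leqslant}$, and let
  $\mathbf{QK} \subseteq L \subseteq \Lc(W,R)$. In the language with
  two individual variables and a single monadic predicate letter,
  satisfiability for $L$ is $\Pi^0_1$-hard, and so $L$ is
  $\Sigma^0_1$-hard.
\end{theorem}

\begin{proof}
  Let $B = A_1 \con \ldots \con A_4$. If $f$ satisfies ($T_1$) and
  ($T_2$), then the ``only if'' part of Lemma~\ref{lem:tiling}, with
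  $r(m) = 0$ for all $m$, makes $B$ true in
  $\mathfrak{M}_{\mathcal{D}}$ at $0$. Hence $\neg B \notin L$.

  Conversely, if $\neg B \notin L$, then $B$ holds at a world $u$ of a
  model based on some frame $\langle U, S \rangle$. Let $a[k]$ be the
  set of worlds $w$ with $w = u$ or $uSw$ at which $\delta_k(a)$
  holds. Then~\eqref{eq:equal} remains true. The first paragraph of
  the ``if'' part of Lemma~\ref{lem:tiling}, with an arbitrary
  $e \in D_u$, uses only $B$ and~\eqref{eq:equal}, and it yields a
  function satisfying ($T_1$) and ($T_2$).
\end{proof}

The theorem applies to the logics of the rationals and to
$\mathbf{QK4.3}$ and $\mathbf{QS4.3}$, among others.

The second option is available if $\langle W, \leqslant \rangle$ is
\emph{Dedekind complete}, i.e., if every non-empty subset that is
bounded below has an infimum. Define
\[
\begin{array}{lcl}
  \sigma(x) & = & \exists y\, (\delta_1(y) \con y \prec x); \medskip\\
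  A_6 & = & \Box^+ \Big( \exists x\, \sigma(x) \imp
            \exists x\, \big( \sigma(x) \con
            \forall y\, (\sigma(y) \imp \neg (y \prec x)) \big) \Big),
\end{array}
\]
where $\sigma(y)$ is $\sigma(x)$ with $x$ and $y$ interchanged.

\begin{theorem}
  \label{thr:complete}
  Theorem~\ref{thr:main} holds for every Dedekind complete linear
  order $\langle W, \leqslant \rangle$ with an infinite strictly
  ascending chain.
\end{theorem}

\begin{proof}
  It suffices to prove Lemma~\ref{lem:tiling} for such orders, with
  $A \con A_6$ in place of $A$.

  (``if'') Let $u \models A \con A_6$. We have to
  refute~\eqref{eq:descent}, so suppose that
  $b_0[1] \supsetneq b_1[1] \supsetneq \ldots$, with all
  $b_k \in D_u$. Pick $v_k \in b_k[1] \setminus b_{k+1}[1]$ and put
  $z = \inf_k v_k$; then $z \geqslant u$. For every $k$, we have
  $z \models \delta_1(b_{k+1})$, since $z \leqslant v_{k+1}$, and
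  $z \models b_{k+1} \prec b_k$, as witnessed by $v_k$. Thus
  $z \models \sigma(b_k)$. By $A_6$, there is $a \in D_z$ such that
  $z \models \sigma(a)$ and $z \not\models b_k \prec a$, for all $k$.

  As $z \models \sigma(a)$, there are $a' \in D_z$ and $v \geqslant z$
  with $z \models \delta_1(a')$ and
  $v \models \delta_1(a) \con \neg \delta_1(a')$. Hence $v > z$, and
  so $v_k < v$, for some $k$. Then
  $v_k \models \delta_1(a) \con \neg \delta_1(b_{k+1})$, which gives
  $z \models b_{k+1} \prec a$, a contradiction.

  (``only if'') It remains to check $A_6$ in the model
  $\mathfrak{M}_{\mathcal{D}}$ of Lemma~\ref{lem:tiling}. Suppose that
  some individuals satisfy $\sigma$ at a world $w$, and let $a$ be one
  with the least maximum. If $w \models \sigma(b)$, then
  $\max a \leqslant \max b$, so by Lemma~\ref{lem:count} $\delta_1(b)$
  holds wherever $\delta_1(a)$ does. Thus $w \not\models b \prec a$.
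\end{proof}

Corsi~\cite{Corsi93} proved that $\Lg(\mathbb{Q}, \leqslant)$ and
$\Lg(\mathbb{Q}, <)$ are recursively enumerable. Hence the reals and
the rationals can be told apart:

\begin{corollary}
  The logics $\Lg(\mathbb{R}, \leqslant)$ and $\Lg(\mathbb{R}, <)$ are
  $\Pi^1_1$-hard with two individual variables and a single monadic
  predicate letter. They therefore differ from
  $\Lg(\mathbb{Q}, \leqslant)$ and $\Lg(\mathbb{Q}, <)$ already in
  that language.
\end{corollary}

\section{Discussion}
\label{sec:discussion}

In the sentence $A$, no quantifier occurs in the scope of a modality.
The proof of Theorem~\ref{thr:main} thus deals with the individuals of
a single world, which is why expanding and constant domains need no
separate treatment. The frame supplies only room to store lists and a
well-founded order for the timer.

The method does need $P(a)$ to change its truth value many times, and
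it needs the changes to be countable by a formula. The second
requirement fails for $\mathbf{QS5}$, where all the formulas
$\delta_k$ with $k \geqslant 1$ are equivalent. The first fails for
superintuitionistic logics, where valuations are hereditary. For the
superintuitionistic logic of $\langle \nat, \leqslant \rangle$,
Rybakov~\cite{Ryb25a} has shown by other means that the two-variable
fragment is not recursively enumerable, using one binary letter and
infinitely many monadic ones. Our argument does not decide whether a
single monadic letter suffices there.

\end{document}
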